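\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem*{Hyp}{Assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PX}{\mathcal{P}(\X)}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hnm}{\operatorname{H}(\nu\mid\mu)}
\newcommand{\Tnm}{\mathcal{T}_c(\nu,\mu)}
\newcommand{\normnm}{\|\nu-\mu\|^*_{\Phi}}
\newcommand{\ta}{\tau_\alpha}
\newcommand{\Lea}{\mathbb{L}_{\ta}(\X,\mu)}

\title{A short proof of the integral criterion for norm-entropy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gozlan showed that a norm-entropy inequality holds exactly when the centered test functions are bounded in an exponential Orlicz space. His proof quotes a Laplace transform estimate of Kozachenko and Ostrovskii. We give a self-contained proof of about one page, in which this estimate follows from Young's inequality and one comparison of power series. The constants are at least as good as the original ones, after a correction to the latter which we show to be necessary.
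\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\mu$ is a fixed element of the set $\PX$ of Borel probability measures on a Polish space $(\X,d)$, and $\langle\varphi,\mu\rangle$ stands for $\int\varphi\,d\mu$.

\subsection{Norm-entropy and transportation-cost inequalities}
Let $\Phi=-\Phi$ be a nonempty family of bounded measurable functions on $\X$. For $\nu\in\PX$, put
\[
\normnm=\sup_{\varphi\in\Phi}\{\langle\varphi,\nu\rangle-\langle\varphi,\mu\rangle\},
\qquad
\Hnm=\int\log\frac{d\nu}{d\mu}\,d\nu,
\]
with $\Hnm=+\infty$ unless $\nu\ll\mu$. Write $\C$ for the class of convex lower semicontinuous functions $\alpha:\R^+\to[0,+\infty]$ with $\alpha(0)=0$. Such functions are nondecreasing and left continuous. A \emph{norm-entropy inequality} \cite{GL07} is a bound
\begin{equation}\label{NEI}
\forall\nu\in\PX,\qquad \alpha\left(\frac{\normnm}{a}\right)\leq\Hnm,
\end{equation}
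where $\alpha\in\C$ and $a>0$. A \emph{transportation-cost inequality} (T.C.I.) is the same bound with $\normnm$ replaced by
\[
\Tnm=\inf_\pi\int c(x,y)\,d\pi(x,y),
\]
the infimum being over the couplings $\pi$ of $\nu$ and $\mu$. Since Marton's work \cite{Mar86}, both have been standard tools for proving concentration of measure. Our purpose is to give a short proof of Gozlan's characterization \cite{Goz06} of the measures $\mu$ satisfying \eqref{NEI}.

\subsection{The integral criterion}
We denote the monotone conjugate $\alpha^\circledast$ of $\alpha\in\C$ by $\beta$. It belongs to $\C$, and by the Fenchel--Moreau theorem the relation is symmetric:
\begin{equation}\label{conj}
\beta(s)=\sup_{t\geq0}\{st-\alpha(t)\},\qquad \alpha(t)=\sup_{s\geq0}\{st-\beta(s)\}.
\end{equation}
With $\ta=e^\alpha-1$, the Orlicz space $\Lea$ consists of the measurable functions for which the Luxemburg norm
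\[
\|f\|_{\ta}=\inf\left\{\lambda>0:\int\ta(|f|/\lambda)\,d\mu\leq1\right\}
\]
is finite. By monotone convergence and left continuity, $\|f\|_{\ta}\leq1$ if and only if $\int e^{\alpha(|f|)}\,d\mu\leq2$. The hypotheses of \cite{Goz06} are the following.

\begin{Hyp}~
\begin{itemize}
\item[$(A_1)$] $\{\beta<+\infty\}=[0,b[$ for some $0<b\leq+\infty$.
\item[$(A_2)$] There are $s_0,\kappa>0$ such that $\beta(s)\geq\kappa s^2$ for $0\leq s\leq s_0$.
\end{itemize}
\end{Hyp}

They make $\beta$ an increasing bijection from $[0,b[$ onto $\R^+$. Choose any $\sigma\in\,]0,s_0]$ with $\beta(\sigma)<+\infty$, and set
\begin{equation}\label{K}
K=\sqrt{\frac{2e^{\beta(\sigma)}}{\kappa\sigma^2}}.
\end{equation}

\begin{thm}\label{main}
For $\alpha\in\C$ satisfying $(A_1)$ and $(A_2)$, these two properties are equivalent:
\begin{enumerate}
\item inequality \eqref{NEI} holds for some $a>0$;
\item for some $M>0$, every $\varphi\in\Phi$ satisfies $\|\varphi-\langle\varphi,\mu\rangle\|_{\ta}\leq M$.
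\end{enumerate}
Property $(1)$ gives $(2)$ with $M=3a$, and $(2)$ gives $(1)$ with $a=KM$. In particular, $(2)$ gives $(1)$ with $a=\sqrt2\,m_\alpha M$, where
\begin{equation}\label{m}
m_\alpha=e\max\left(\frac{1}{\beta^{-1}(2)\sqrt{\kappa(1-u)}},\frac1u\right)
\end{equation}
and $u\in\,]0,1[$ is any number such that $u/\sqrt{1-u}\leq s_0\sqrt\kappa$.
\end{thm}

\begin{rem}\label{remark}~
\begin{itemize}
\item This is Theorem 1.7 of \cite{Goz06} (we refer to the arXiv version), with one correction. There, \eqref{m} has $\alpha^{-1}(2)$ in place of $\beta^{-1}(2)$, and $u$ must also satisfy $u^3/(1-u)\leq2$. \emph{The value of $a$ printed there is not valid for every admissible $u$}; a counterexample is given in Section 2. This appears to be a misprint. Indeed, changing $\alpha(t)$ into $\alpha(\theta t)$ does not affect the best ratio $a/M$, nor $\beta^{-1}(2)\sqrt\kappa$, but it divides $\alpha^{-1}(2)\sqrt\kappa$ by $\theta^2$. Theorem \ref{main} does imply the printed value whenever $\alpha^{-1}(2)\leq\beta^{-1}(2)$, as for $\alpha(t)=t^2$, and for every $\alpha$ once $u$ is small enough.
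\item Apart from giving a meaning to \eqref{m}, Assumption $(A_1)$ only serves to provide $\sigma$. Such a $\sigma$ exists unless $\alpha\equiv0$. So the equivalence, with $M=3a$ and $a=KM$, holds for every nonzero $\alpha\in\C$ satisfying $(A_2)$.
\end{itemize}
\end{rem}

The difficult implication is $(2)\Rightarrow(1)$. It rests on the next estimate, which is due, with another constant, to Kozachenko and Ostrovskii \cite{KO85}. It is quoted without proof in \cite{Goz06}; we prove it in Section 2 in a few lines.

\begin{thm}\label{laplace}
Let $\alpha\in\C$ satisfy $(A_1)$ and $(A_2)$. If $\int f\,d\mu=0$ and $\int e^{\alpha(|f|)}\,d\mu\leq2$, then
\[
\forall s\geq0,\qquad\int e^{sf/K}\,d\mu\leq e^{\beta(s)}.
\]
\end{thm}

\subsection{Consequences for T.C.Is}
The same arguments recover the criteria of \cite[Theorems 1.13 and 1.14]{Goz06}. The metric cost corresponds to $q(x)=x$ and $D=2$.

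\begin{thm}\label{TCI}
Let $c(x,y)=q(d(x,y))$, where $q:\R^+\to\R^+$ is convex, $q(0)=0$, and $q(2x)\leq Dq(x)$ for some $D>0$ and all $x$. Fix $x_0\in\X$ such that $w=c(x_0,\cdot)$ is $\mu$-integrable. For $\alpha\in\C$ satisfying $(A_1)$ and $(A_2)$, these two properties are equivalent:
\begin{enumerate}
\item for some $a>0$, $\alpha(\Tnm/a)\leq\Hnm$ for all $\nu\in\PX$;
\item $w\in\Lea$.
\end{enumerate}
Under $(2)$, every positive $a\geq DK\|w\|_{\ta}$ is admissible.
\end{thm}

\subsection{About earlier proofs}
The first integral criterion, for $\alpha(t)=t^2$ and the metric cost, is due to Djellout, Guillin and Wu \cite{DGW04}. Bolley and Villani \cite{BV05} sharpened it by means of weighted Pinsker inequalities. Gozlan and L\'eonard \cite[Theorem 5.19]{GL07} treated general tails by combining one bound that is effective near $0$ with another that is effective away from $0$.

The proof of Theorem \ref{main} in \cite{Goz06} has three ingredients:
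\begin{itemize}
\item the dual form of \eqref{NEI}, obtained in \cite{GL07} from the theorems of Sanov and Cram\'er;
\item an integrability lemma for Cram\'er transforms;
\item the Kozachenko--Ostrovskii estimate, for whose proof the reader is sent to \cite[pp.~63--68]{BK00} and \cite[pp.~193--197]{GozPhD}.
\end{itemize}
The later survey \cite[Section 6]{GL10} states the criterion for T.C.Is and proves its sufficiency in a particular case only.

Other proofs of estimates like Theorem \ref{laplace} are known. Vershynin \cite[Proposition 2.5.2]{Ver18} treats $\alpha(t)=t^2$. Kozachenko, Ostrovsky and Sirota \cite[Theorem 3.1]{KOS17} start from tail bounds, under a regularity condition and with unspecified constants. The argument closest to ours is Zajkowski's \cite{Zaj17}, for functions $\alpha$ of power type. For small $s$ he passes from the Orlicz norm to tails, then to moments, and sums the resulting series. For large $s$ he uses Young's inequality. He then matches the two bounds using the explicit form of $\beta$.

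We apply Young's inequality first and rescale afterwards. This gives a single inequality, \eqref{key} below, which covers all $\alpha$ and all $s$ without any estimate of tails or individual moments. That inequality and the choice of its two parameters are the contribution of this note. The other ideas are borrowed. The power series comparison is the one used to prove Bennett's inequality. The passage from Laplace transforms to entropy is the easy half of the duality of Bobkov and G\"otze \cite{BG99}. For $(1)\Rightarrow(2)$ we use Marton's conditioning argument \cite{Mar86} (compare \cite[Proposition 6.1]{GL10}) instead of duality and Cram\'er transforms, and then integrate the tail as in \cite[Lemma 2.3]{Goz06}. The deduction of T.C.Is from weighted Pinsker inequalities follows \cite{BV05,Goz06}.

\section{Proof of the criterion for norm-entropy inequalities}

We start with the lemma that gives the necessity of the integral condition. As usual, $x_+=\max(x,0)$.

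\begin{lem}\label{cond}
Let $\alpha\in\C$, and let $f$ be a $\mu$-integrable function such that $\alpha(\langle f,\nu\rangle_+)\leq\Hnm$ for every conditional measure $\nu=\mu(\,\cdot\mid A)$. Then $\int\ta(f_+/3)\,d\mu\leq1/2$.
\end{lem}

\begin{proof}
Fix $t\geq0$ and let $A=\{\alpha(f_+)>t\}$. Suppose $\mu(A)>0$ and put $\nu=\mu(\,\cdot\mid A)$. Under $\nu$, the function $f$ takes its values in the half-line $\{x>0:\alpha(x)>t\}$, so its mean lies there too. Hence
\[
t<\alpha(\langle f,\nu\rangle)\leq\Hnm=-\log\mu(A).
\]
Thus $\mu(\alpha(f_+)>t)\leq e^{-t}$ for all $t\geq0$. Since $\alpha(x/3)\leq\alpha(x)/3$,
\[
\int\ta(f_+/3)\,d\mu\leq\int\bigl(e^{\alpha(f_+)/3}-1\bigr)\,d\mu\leq\int_0^\infty\tfrac13e^{t/3}e^{-t}\,dt=\frac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{laplace}]
Let $0\leq\lambda\leq1$ and $r\geq0$. As $\lambda^n\leq\lambda^2$ for $n\geq2$, the exponential series gives $e^{\lambda y}\leq1+\lambda y+\lambda^2e^{|y|}$ for all $y\in\R$. Take $y=rf$, use Young's inequality $r|f|\leq\beta(r)+\alpha(|f|)$, and integrate:
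\begin{equation}\label{key}
\int e^{\lambda rf}\,d\mu\leq1+2\lambda^2e^{\beta(r)}.
\end{equation}
Given $s\geq0$ with $\beta(s)<+\infty$, choose
\[
p=\min(s,\sigma),\qquad r=\max(s,\sigma),\qquad\lambda=\frac{p}{K\sigma}.
\]
Then $\lambda r=s/K$. Also $\lambda\leq1$, because $\kappa\sigma^2\leq\beta(\sigma)\leq e^{\beta(\sigma)}$ forces $K\geq1$. By \eqref{K} and $(A_2)$, we have $2\lambda^2e^{\beta(\sigma)}=\kappa p^2\leq\beta(p)$. Since $\beta(r)\geq\beta(\sigma)$, inequality \eqref{key} yields
\[
\int e^{sf/K}\,d\mu\leq\bigl(1+\beta(p)\bigr)e^{\beta(r)-\beta(\sigma)}\leq e^{\beta(p)+\beta(r)-\beta(\sigma)}=e^{\beta(s)},
\]
the last step because $\{p,r\}=\{s,\sigma\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $(1)$. For $\varphi\in\Phi$, put $f=(\varphi-\langle\varphi,\mu\rangle)/a$. Then $|\langle f,\nu\rangle|\leq\normnm/a$, so Lemma \ref{cond} applies to $f$ and to $-f$. Adding the two bounds gives $\int\ta(|f|/3)\,d\mu\leq1$, which is $(2)$ with $M=3a$.

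\medskip
Assume $(2)$, and let $\nu=h\mu$ have finite entropy. For bounded $g$, Jensen's inequality gives
\[
\langle g,\nu\rangle-\Hnm=\int\log\frac{e^g}{h}\,d\nu\leq\log\int e^g\,d\mu.
\]
Take $g=sf/K$, with $f=(\varphi-\langle\varphi,\mu\rangle)/M$ and $\varphi\in\Phi$. By Theorem \ref{laplace} the right-hand side is at most $\beta(s)$. The supremum over $\varphi$ therefore satisfies
\[
\forall s\geq0,\qquad s\,\frac{\normnm}{KM}\leq\Hnm+\beta(s).
\]
The case $s=\sigma$ shows that $\normnm$ is finite. Optimizing in $s$ by \eqref{conj}, we obtain $(1)$ with $a=KM$.

\medskip
Finally, the choice $\sigma=\min(s_0,\beta^{-1}(2))$ has $\beta(\sigma)\leq2$. As $s_0\sqrt\kappa\geq u$, it gives
\[
K\leq\frac{\sqrt2\,e}{\sigma\sqrt\kappa}=\sqrt2\,e\max\left(\frac1{\beta^{-1}(2)\sqrt\kappa},\frac1{s_0\sqrt\kappa}\right)\leq\sqrt2\,m_\alpha.
\]
Inequality \eqref{NEI} remains true when $a$ is increased, so the last assertion follows.
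\end{proof}

\noindent\textbf{Example: why the constant must be corrected.}
Let $\mu$ be uniform on $\X=\{-1,1\}$, let $\Phi=\{\mathrm{id},-\mathrm{id}\}$, and for $L>0$ let
\[
\alpha(t)=\frac{t^2}{\sqrt{1+Lt}},\qquad\text{so that}\qquad\alpha''(t)=\frac{2+2Lt+\frac34L^2t^2}{(1+Lt)^{5/2}}>0.
\]
This function is superlinear, so $\beta$ is finite everywhere. It is at most $t^2$, so $\beta(s)\geq s^2/4$. Thus $(A_1)$ and $(A_2)$ hold, and the values $\kappa=1/4$, $s_0=2$, $u=1/2$ meet all the conditions of \cite{Goz06}. Property $(2)$ holds with $M=1/\alpha^{-1}(\log2)$.

As $L\to\infty$, we have $\alpha\to0$ pointwise, so $\alpha^{-1}(2)\to\infty$ and $M\to0$. With $\alpha^{-1}(2)$ in \eqref{m}, one would get $m_\alpha=2e$ for large $L$, and so $\sqrt2\,m_\alpha M\to0$. However, the measure $\nu=\frac{1+t}2\delta_1+\frac{1-t}2\delta_{-1}$ has $\normnm=t$ and $\Hnm\sim t^2/2$ as $t\to0^+$, while $\alpha(t/a)\sim t^2/a^2$. Hence \eqref{NEI} forces $a\geq\sqrt2$, whatever the value of $L$.

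\medskip
\noindent\textbf{Example: weighted Pinsker inequalities.}
Let $w\geq0$ belong to $\Lea$, and let $\Phi$ consist of the bounded measurable $\varphi$ with $|\varphi|\leq w$. The Hahn decomposition and monotone convergence give $\normnm=\int w\,d|\nu-\mu|$. By Jensen's inequality, $\|\langle\varphi,\mu\rangle\|_{\ta}\leq\|\varphi\|_{\ta}$, so $\|\varphi-\langle\varphi,\mu\rangle\|_{\ta}\leq2\|w\|_{\ta}$ for $\varphi\in\Phi$. Theorem \ref{main} then shows that, for every positive $a\geq2K\|w\|_{\ta}$,
\begin{equation}\label{pinsker}
\forall\nu\in\PX,\qquad\alpha\left(\frac1a\int w\,d|\nu-\mu|\right)\leq\Hnm.
\end{equation}

\section{Application to transportation-cost inequalities}

\begin{proof}[Proof of Theorem \ref{TCI}]
Convexity and the doubling condition give $q(x+y)\leq\frac D2(q(x)+q(y))$. Together with the triangle inequality, this yields
\begin{equation}\label{triangle}
c(x,y)\leq\tfrac D2\bigl(w(x)+w(y)\bigr),\qquad w(x)\leq\tfrac D2\bigl(c(x,y)+w(y)\bigr).
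\end{equation}

Assume $(1)$. Integrating the second inequality against the couplings of $\nu$ and $\mu$ shows that $f=\frac1a\bigl(\frac2Dw-\langle w,\mu\rangle\bigr)$ satisfies $\langle f,\nu\rangle\leq\Tnm/a$. By Lemma \ref{cond}, $f_+\in\Lea$. The constants also belong to $\Lea$: the function $\alpha$ is finite at some $t>0$, since otherwise $\beta\equiv0$, contrary to $(A_2)$. As $0\leq w\leq\frac D2(af_++\langle w,\mu\rangle)$, property $(2)$ follows.

\medskip
Assume $(2)$. Couple $\nu$ and $\mu$ by leaving their common part $\nu\wedge\mu$ in place and coupling $(\nu-\mu)_+$ with $(\nu-\mu)_-$ in any way. The first inequality in \eqref{triangle} gives $\Tnm\leq\frac D2\int w\,d|\nu-\mu|$. By \eqref{pinsker}, property $(1)$ holds for every positive $a\geq DK\|w\|_{\ta}$.
\end{proof}

\end{document}
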